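\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\tm}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
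\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hypothesis*}{Hypothesis}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Evans function and forced bifurcations]{Evans function, weighted dichotomies and forced nonautonomous bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34C23, 47J15; Secondary 34C37, 34D09, 37C60}

\begin{abstract}
P\"otzsche and Skiba expressed the parity of a path of differential operators through an Evans function. They deduced that a sign change of this function causes bounded entire solutions of Carath\'eodory equations to bifurcate. This criterion and its later extensions are sufficient conditions, and they require exponential dichotomies on both semiaxes.

We remove the dichotomy assumption and obtain a necessary and sufficient condition. For an arbitrary bounded one-parameter family of linear equations in $\R^d$, we determine whether every $C^1$-nonlinearity of higher order produces a bifurcation. This happens if and only if a weighted Evans function takes both signs, or a transversal parameter is joined to a parameter of positive weighted index by an interval on which this index is nonnegative. In every other case we construct a nonlinearity without small nontrivial bounded solutions.
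\end{abstract}

\maketitle

\section{From parity to a complete criterion}
Suppose that a nonautonomous differential equation has a known branch of bounded entire solutions. When does the linearization along this branch guarantee that further bounded solutions split off? After subtracting the branch, the question concerns Carath\'eodory equations
\begin{equation}\tag{$C_\lambda$}\label{cde}
\dot x=A(t,\lambda)x+F(t,x,\lambda)
\end{equation}
in $\R^d$, with $F$ of higher order in $x$, and their variation equations
\begin{equation}\tag{$V_\lambda$}\label{var}
\dot x=A(t,\lambda)x.
\end{equation}
We say that \eqref{var} \emph{forces bifurcation} if small nontrivial bounded solutions of \eqref{cde} occur for every such $F$.

The starting point of this paper is the work of P\"otzsche and Skiba \cite{PS}. They assume that \eqref{var} has exponential dichotomies on both semiaxes with equal Morse indices, so that $T(\lambda)=\frac{\mathrm d}{\mathrm dt}-A(\cdot,\lambda)$ is Fredholm of index $0$. Their main result \cite[Thm.~3.6]{PS} states that the parity of $T$ on $[a,b]$ equals $\sgn E(a)\cdot\sgn E(b)$ for an Evans function $E$. Hence a sign change of $E$ forces bifurcation \cite[Thm.~4.2]{PS}. For asymptotically hyperbolic equations, related formulas are due to Pejsachowicz \cite{Pej} and to Hu and Portaluri \cite{HP}. Global branches are studied in \cite{LPS}. More recently, Skiba, Strzelecki and Waterstraat \cite{SSW} obtained an index theorem in relative $K$-theory over compact parameter spaces. All these results are sufficient conditions, and all rest on dichotomies on the semiaxes. In abstract Fredholm theory, converse statements are known at isolated singular points; see Ize \cite{Ize}, Esquinas and L\'opez-G\'omez \cite{EL}, and also \cite{FP,AF}. There the nonlinearity is a map between Banach spaces, which need not come from a differential equation.

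We characterize forced bifurcation without any hyperbolicity, Fredholm or isolatedness assumption. To each $\lambda$ we attach the largest subspaces $S_\lambda$, $U_\lambda$ that become the stable resp.\ unstable subspace of a dichotomy after a bounded scalar weight is introduced. They always exist and define an index $\dim S_\lambda+\dim U_\lambda-d$. Our main result, Thm.~\ref{thmmain}, says that \eqref{var} forces bifurcation if and only if the set where this index is nonnegative has a component on which
\begin{itemize}
\item either the index vanishes and the Evans function of $S_\lambda,U_\lambda$ takes both signs,
\item or the index is positive somewhere and $S_\lambda+U_\lambda=\R^d$ somewhere.
\end{itemize}
Under the hypotheses of \cite{PS} this yields the converse of their criterion (Cor.~\ref{cordich}). It also detects bifurcations when no $T(\lambda)$ is Fredholm, and bifurcations without a sign change.

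Sufficiency follows from a degree argument. The main work is necessity, where all small solutions must be removed, for all parameters at once and by a single $F$. The key is Thm.~\ref{thmloop}. It shows that every solution outside a weighted stable subspace can be made large by a small perturbation which afterwards returns \emph{all} solutions to their original position, and which can be deformed to zero through perturbations of the same kind. Its proof uses several classical ideas. These are central exponents and exponential separation \cite{BVGN,Pal}, Millionshchikov's method of small rotations \cite{Mil}, and the cones of limit directions of geometric control theory \cite{JK}. An alternative between domination and mixing of directions also underlies \cite{BV}. To our knowledge the returning property and the resulting criterion are new.

Sect.~\ref{sec2} introduces the weighted subspaces. Sect.~\ref{sec3} states the main theorem and proves sufficiency. Returning perturbations are the subject of Sect.~\ref{sec4}. In Sect.~\ref{sec5} we prove necessity and give corollaries and examples, and Sect.~\ref{sec6} discusses the scope of the result. App.~\ref{appA} contains a finite-dimensional lemma.

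\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and its operator norm, $\|\cdot\|$ for supremum norms, $e_i$ for the unit vectors and $e_{ij}:=e_ie_j^T$. The semiaxes are $\R_\pm$, and $\one_\Theta$ is the indicator function of $\Theta$. Topological notions in the parameter interval are relative ones. We use freely that continuous families of subspaces over intervals have continuous bases.

\section{Carath\'eodory equations and weighted dichotomies}\label{sec2}
The following is our only assumption on \eqref{var}.
\begin{hypothesis*}[$\mathbf H$]
$\Lambda=[a,b]$ with $a<b$. The function $A:\R\tm\Lambda\to\R^{d\tm d}$ is bounded and measurable in $t$, and $\lambda\mapsto A(\cdot,\lambda)$ is continuous in the supremum norm.
\end{hypothesis*}
A \emph{nonlinearity} is a function $F(t,x,\lambda)\in\R^d$, defined for $t\in\R$, $\lambda\in\Lambda$ and $x$ in a ball around $0$, such that
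\begin{itemize}
\item $F$ is measurable in $t$ and $C^1$ in $x$, with $F(t,0,\lambda)=0$ and $D_2F(t,0,\lambda)=0$,
\item $D_2F$ is bounded and uniformly continuous in $(x,\lambda)$, uniformly in $t$.
\end{itemize}
Up to null sets of times, this is the class given by the hypotheses $(H_0$--$H_1)$ of \cite{PS} once the prescribed branch is moved to $0$. We call $\lambda^\ast$ a \emph{bifurcation value} if there are $\lambda_n\to\lambda^\ast$ and entire solutions $\psi_n\neq0$ of $(C_{\lambda_n})$ with $\|\psi_n\|\to0$. The family \eqref{var} \emph{forces bifurcation on} $\Lambda$ if for every nonlinearity there is a bifurcation value in $\Lambda$.

Consider first a single equation $\dot x=A(t)x$ with bounded measurable $A$, transition matrix $\Phi(t,s)$ and $\Phi(t):=\Phi(t,0)$. It has an \emph{exponential dichotomy} on an interval if there are invariant projections $P(t)$ and $K\geq1$, $\alpha>0$ with
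\[
|\Phi(t,s)P(s)|\leq Ke^{-\alpha(t-s)},\qquad|\Phi(s,t)[I-P(t)]|\leq Ke^{-\alpha(t-s)}\qquad\text{for }s\leq t.
\]
We use the following standard facts \cite[Lectures 2 and 4]{Cop}, whose proofs apply to measurable coefficients (cf.\ \cite[Lemma~3.1]{PS}).
\begin{itemize}
\item A dichotomy on $[T,\infty)$ extends to $\R_+$. The \emph{stable subspace} $\im P(0)$ is unique, while $\ker P(0)$ may be any complement.
\item (Roughness) A dichotomy on $[T,\infty)$ persists, with the same rank, under perturbations of $A$ of norm less than $\alpha/(4K^2)$. The stable subspace depends continuously on the perturbation, and the constants are locally uniform.
\end{itemize}

For a bounded measurable real function $\gamma$ put $w_\gamma(t):=\exp\int_0^t\gamma$. We call a subspace $S\subseteq\R^d$ \emph{weighted stable}, with \emph{rate} $\gamma$, if $w_\gamma$ is bounded on $\R_+$ and
\begin{equation}\label{shift}
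\dot y=[A(t)-\gamma(t)I]y
\end{equation}
has an exponential dichotomy on $\R_+$ with stable subspace $S$. The solutions of the two equations are related by $x=w_\gamma y$. The subspace $\set0$ is always weighted stable, with rate $-\|A\|-1$. \emph{Weighted unstable} subspaces are defined by reversing time. Thus $w_\gamma$ is bounded on $\R_-$, and the subspace is $\ker P(0)$ for a dichotomy of \eqref{shift} on $\R_-$.

\begin{lemma}[weighted stable subspaces]\label{lemws}
\begin{enumerate}
\item[(a)] The weighted stable subspaces are totally ordered by inclusion. If $S\subsetneq S'$ have rates $\gamma,\gamma'$, then $w_\gamma/w_{\gamma'}$ is bounded on $\R_+$.
\item[(b)] The rates of $S$ form a convex set. With $\gamma$ it contains $\gamma-\beta$ for small $\beta>0$.
\item[(c)] If $\dot x=A(t)x$ has an exponential dichotomy on $\R_+$, its stable subspace is the largest weighted stable subspace.
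\end{enumerate}
\end{lemma}
\begin{proof}
As $t\to\infty$, the quotient $|\Phi(t)\xi|/w_\gamma(t)$ tends to $0$ for $\xi\in S$ and to $\infty$ for $\xi\notin S$. A vector in $S'\setminus S$ therefore gives $w_\gamma/w_{\gamma'}\to0$. This cannot also hold with $S$ and $S'$ exchanged, which proves (a). For (b), use the same projections for two rates and take weighted geometric means of the dichotomy estimates. The second claim holds for $\beta<\alpha$. For (c), note that $\gamma=0$ is a rate and that solutions starting in a weighted stable subspace tend to $0$.
\end{proof}

We return to \eqref{var}, with transition matrix $\Phi_\lambda$. Let $S^k_\lambda$ be the weighted stable subspace of dimension $k$ and $U^l_\lambda$ the weighted unstable subspace of dimension $l$, when they exist. By roughness, each of them exists on an open set of parameters and is continuous there. We denote the largest ones by $S_\lambda$ and $U_\lambda$, and put
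\[
s(\lambda):=\dim S_\lambda,\qquad u(\lambda):=\dim U_\lambda,\qquad\ind(\lambda):=s(\lambda)+u(\lambda)-d.
\]
These three functions are lower semicontinuous. On an interval where $\ind$ is constant, $s$ and $u$ are therefore constant and $S_\lambda,U_\lambda$ are continuous.

\begin{lemma}[choice of weights]\label{lemweight}
Let $S^k_\lambda$ and $U^l_\lambda$ exist on a compact interval $\Lambda_0\subseteq\Lambda$. Then there is a continuous map $\Lambda_0\ni\lambda\mapsto\gamma_\lambda\in L^\infty(\R)$ such that $\gamma_\lambda$ is a rate for $S^k_\lambda$ on $\R_+$ and for $U^l_\lambda$ on $\R_-$. Moreover, $w_\lambda:=w_{\gamma_\lambda}$ satisfies $w_\lambda(t)\leq Ce^{-\beta|t|}$ with $C,\beta>0$ independent of $\lambda$.
\end{lemma}
\begin{proof}
By roughness and Lemma~\ref{lemws}(b), one rate with exponentially decaying weight works near each parameter. Combine finitely many of these rates by a partition of unity and use convexity.
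\end{proof}

\section{Evans function, parity and index}\label{sec3}
Let $S^k_\lambda,U^l_\lambda$ exist on an interval and choose continuous bases. The \emph{Evans matrix} and, for $k+l=d$, the \emph{Evans function} are
\[
\Xi(\lambda):=\bigl(\xi_1^+(\lambda),\dots,\xi_k^+(\lambda),\xi_1^-(\lambda),\dots,\xi_l^-(\lambda)\bigr),\qquad E(\lambda):=\det\Xi(\lambda).
\]
Other bases change $E$ by a continuous factor without zeros. On an interval where $\ind\equiv0$, the Evans function always refers to $S_\lambda$ and $U_\lambda$.

We first record that the parity formula of \cite{PS} survives in weighted spaces. This explains the meaning of $\ind$ and $E$, but it is not needed later.

\begin{proposition}[Evans function and weighted parity]\label{propparity}
In the situation of Lemma~\ref{lemweight}, the operators
\[
T_\gamma(\lambda):W^{1,\infty}(\R)\to L^\infty(\R),\qquad T_\gamma(\lambda)y:=\dot y-[A(\cdot,\lambda)-\gamma_\lambda I]y
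\]
are Fredholm of index $k+l-d$. If $k+l=d$, $\Lambda_0=[\lambda_0,\lambda_1]$ and $E(\lambda_0)E(\lambda_1)\neq0$, then $T_\gamma$ has invertible endpoints and parity $\sgn E(\lambda_0)\cdot\sgn E(\lambda_1)$.
\end{proposition}
\begin{proof}
On $W^{1,\infty}(\R_-)\tm W^{1,\infty}(\R_+)$ let $\hat Ty:=(g,y(0+)-y(0-))$, where $g:=\dot y-[A-\gamma_\lambda I]y$. Splitting off the jump at $0$ turns $\hat T$ into $\bigl(\begin{smallmatrix}T_\gamma&\ast\\0&I\end{smallmatrix}\bigr)$. Let $z\in\R^{k+l}$ be the coordinates of the orthogonal projections of $y(0+)$ onto $S^k_\lambda$ and of $-y(0-)$ onto $U^l_\lambda$. By the dichotomies, $y\mapsto(g,z)$ is an isomorphism, and it depends continuously on $\lambda$. It turns $\hat T$ into $\bigl(\begin{smallmatrix}I&0\\\ast&\Xi\end{smallmatrix}\bigr)$. The parity is homotopy invariant, multiplicative under compositions and direct sums, and given by signs of determinants in finite dimensions \cite[Lemma~A.1]{PS}. The claims follow.
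\end{proof}

\begin{theorem}[forced bifurcation]\label{thmmain}
If $(H)$ holds, then the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{var} forces bifurcation on $\Lambda$.
\item[(b)] For every nonlinearity there are $\beta>0$, $\lambda_n\in\Lambda$ and entire solutions $\psi_n\neq0$ of $(C_{\lambda_n})$ with $\sup_te^{\beta|t|}|\psi_n(t)|\to0$.
\item[(c)] The open set $O:=\set{\lambda\in\Lambda:\ind(\lambda)\geq0}$ has a component $J$ such that
\begin{enumerate}
\item[(c$_1$)] $\ind\equiv0$ on $J$ and $E$ takes both signs on $J$, or
\item[(c$_2$)] there are $\lambda_0,\lambda_1\in J$ with $S_{\lambda_0}+U_{\lambda_0}=\R^d$ and $\ind(\lambda_1)>0$.
\end{enumerate}
\end{enumerate}
\end{theorem}
The implication (b)$\Rightarrow$(a) holds because $\Lambda$ is compact, and (a)$\Rightarrow$(c) is proved in Sect.~\ref{sec5}.

\begin{proof}[Proof of (c)$\Rightarrow$(b)]
Fix a nonlinearity $F$ and assume that (b) fails for it.

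(I) \emph{Reduction.} Let $S^k_\lambda,U^l_\lambda$ exist on a compact interval $\Lambda_0$, possibly a point, and take $\gamma_\lambda$ from Lemma~\ref{lemweight}. The substitution $x=w_\lambda y$ gives
\begin{equation}\label{weighted}
\dot y=[A(t,\lambda)-\gamma_\lambda(t)I]y+\int_0^1D_2F(t,\theta w_\lambda(t)y,\lambda)\d\theta\,y.
\end{equation}
The weights decay uniformly, so they are continuous in $\lambda$ uniformly in $t$. Hence the last term is again a nonlinearity.

The linear part has dichotomies on both semiaxes. The uniform contraction principle, applied to the Lyapunov--Perron operator, yields the usual local stable manifolds. That is, there are $r,C>0$ such that for $v\in S^k_\lambda$, $|v|\leq r$, equation \eqref{weighted} has exactly one solution $y$ on $\R_+$ with $\|y\|\leq Cr$ whose initial value projects orthogonally to $v$. It satisfies $\|y\|\leq C|v|$. Its initial value $\sigma^+_\lambda(v)=v+o(|v|)$ is continuous in $(\lambda,v)$. Define $\sigma^-_\lambda$ on $U^l_\lambda$ in the same way. For small $z\in\R^{k+l}$ put
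\[
G_\lambda(z):=\sigma_\lambda^+\Bigl(\sum_{i\leq k}z_i\xi_i^+(\lambda)\Bigr)-\sigma_\lambda^-\Bigl(-\sum_{j\leq l}z_{k+j}\xi_j^-(\lambda)\Bigr)=\Xi(\lambda)z+o(|z|).
\]
A zero $z\neq0$ of $G_\lambda$ gives a solution $\psi\neq0$ of \eqref{cde} with $|\psi(t)|\leq C'|z|e^{-\beta|t|}$. So there is a punctured ball on which no $G_\lambda$, $\lambda\in\Lambda_0$, vanishes.

If $k+l=d$, the degree of $G_\lambda/|G_\lambda|$ on small spheres is therefore independent of $\lambda$. It equals $\sgn E(\lambda)$ wherever $E(\lambda)\neq0$. This contradicts (c$_1$).

(II) Assume (c$_2$) with $\ind(\lambda_0)>0$, and apply (I) to $S_{\lambda_0},U_{\lambda_0}$. The matrix $\Xi(\lambda_0)$ is invertible on some $d$-dimensional subspace of $\R^{k+l}$. On small spheres of this subspace, $G_{\lambda_0}$ has degree $\pm1$. Since $k+l>d$, these spheres are contractible in the punctured ball. This is a contradiction.

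(III) Assume (c$_2$) with $\ind(\lambda_0)=0$ and, say, $\lambda_0<\lambda_1$. Let $\mu:=\inf\set{\lambda>\lambda_0:\ind(\lambda)>0}$. Then $\ind\equiv0$ on $[\lambda_0,\mu]$. With $k:=s(\lambda_0)$ and $l:=u(\lambda_0)$, the spaces $S^k_\lambda,U^l_\lambda$ exist on a neighborhood of $[\lambda_0,\mu]$. Replacing $\lambda_1$, we may assume that they exist on $[\lambda_0,\lambda_1]$. By (I), $G_{\lambda_1}$ has degree $\pm1$.

Let $G'$ be the map of (I) for $S_{\lambda_1},U_{\lambda_1}$. It is defined near $0\in\R^{d'}$ with $d'>d$. On a semiaxis where the subspace is unchanged we keep the weight. On the others, Lemma~\ref{lemws}(a) compares the two weights. By the uniqueness in (I), the half-line solutions used for $G_{\lambda_1}$ near $0$ are among those used for $G'$. Hence $G_{\lambda_1}=G'\circ\iota$ near $0$, where $\iota$ is continuous and vanishes only at $0$. The image under $\iota$ of a small $(d-1)$-sphere is contractible in a punctured ball of $\R^{d'}$ on which $G'$ has no zeros. Thus $G_{\lambda_1}$ has degree $0$, a contradiction.
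\end{proof}

\section{Returning perturbations}\label{sec4}
In this section we fix $\eps>0$ and one equation $\dot x=A(t)x$ on $\R_+$ with $\|A\|\leq M$. A constant is \emph{universal} if it depends only on $d$, $M$ and $\eps$.

A \emph{control after} $T$ is a measurable matrix function $B$ with $\|B\|\leq\eps$ that vanishes outside a compact subinterval of $[T,\infty)$. Let $\Psi_B$ be the fundamental matrix of $\dot x=[A(t)+B(t)]x$ with $\Psi_B(0)=I$. For large $t$ the matrix $g(B):=\Phi(t)^{-1}\Psi_B(t)$ is constant. If $B'$ begins after $B$ has ended, then $B+B'$ is a control and $g(B+B')=g(B')g(B)$.

A \emph{family after} $T$ consists of controls $B_\theta$, $\theta\in[0,1]$, which vanish outside a common interval $[T,T']$, depend continuously on $\theta$ in $L^1$, and satisfy $B_0=0$. It \emph{realizes} the path $\theta\mapsto g(B_\theta)$. It is a \emph{loop} if $g(B_\theta)=I$ for all $\theta$. The sets
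\[
\cV_T:=\bigl\{\xi\in\R^d:\ \sup\set{|\Psi_{B_1}(t)\xi|:\ t\geq0,\ (B_\theta)\text{ is a loop after }T}<\infty\bigr\}
\]
are subspaces and increase with $T$. So there are $T_0$ and $\cV$ with $\cV_T=\cV$ for all $T\geq T_0$.

\begin{theorem}[loops and weighted stability]\label{thmloop}
There is a universal $\delta>0$ such that:
\begin{enumerate}
\item[(a)] For every compact $\cK\subset\R^d\setminus\cV$ and all $T,R>0$ there are $T'>T$ and a loop supported in $[T,T']$ with $\max_{t\in[T,T']}|\Psi_{B_1}(t)\xi|>R$ for all $\xi\in\cK$.
\item[(b)] $\cV$ is weighted stable. Every $\tilde A$ with $\|\tilde A-A\|\leq\delta$ has a weighted stable subspace of dimension $\dim\cV$.
\end{enumerate}
\end{theorem}

The proof needs a description of what arbitrarily late controls can achieve. A continuous path $p:[0,1]\to GL(d,\R)$ with $p(0)=I$ is \emph{realizable} if, for every $T$, some family after $T$ realizes it.

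\begin{lemma}[realizable paths]\label{lemreal}
\begin{enumerate}
\item[(a)] For each $T$ there is an $\eta(T)>0$ such that every path $p$ with $p(0)=I$ and $\|p-I\|\leq\eta(T)$ is realized by a family supported in $[T,T+1]$.
\item[(b)] Pointwise products of realizable paths are realizable. So is $p\circ\varphi$, for realizable $p$ and continuous $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$.
\item[(c)] If for every $T$ the path $p$ is a uniform limit of paths realized after $T$, then $p$ is realizable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) take $B_\theta=\Phi\dot\Gamma_\theta\Gamma_\theta^{-1}\Phi^{-1}$ on $[T,T+1]$, where $\Gamma_\theta(t):=I+(t-T)(p(\theta)-I)$. For (b) use successive time intervals, resp.\ $B_{\varphi(\theta)}$. For (c) realize a good approximation $q$ of $p$ after $T+1$, and realize $q^{-1}p$ on $[T,T+1]$ by (a).
\end{proof}

Put $W:=\{X\in\R^{d\tm d}:\ \theta\mapsto e^{\theta X}\text{ is realizable}\}$ and $\fp:=W\cap(-W)$. We call $i\in\set{1,\dots,d-1}$ a \emph{cut} if $e_{i+1,i}\notin\fp$. A cut is \emph{one-sided} if one of the matrices $\pm e_{i+1,i}$ lies in $W$. The cuts divide $\set{1,\dots,d}$ into blocks, to which all block notation refers. Let $\mathcal P$ be the identity component of the group of invertible block upper triangular matrices.

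\begin{lemma}[structure of $W$]\label{lemwedge}
After an orthogonal change of variables $x=Q(t)z$, which enlarges $M$ by at most a factor depending on $d$, the following holds:
\begin{enumerate}
\item[(a)] $A(t)$ is upper triangular.
\item[(b)] $W$ consists of the matrices $X-\sum_ic_ie_{i+1,i}$, where $X$ is block upper triangular, $c_i\geq0$ and $i$ runs over the one-sided cuts.
\item[(c)] Both blocks adjacent to a one-sided cut have size one.
\item[(d)] Every path in $\mathcal P$ starting at $I$ is realizable.
\end{enumerate}
\end{lemma}
Such changes of variables preserve controls, loops and dichotomy constants.
\begin{proof}
(I) By Lemma~\ref{lemreal} and the formula $(e^{\theta X/n}e^{\theta Y/n})^n\to e^{\theta(X+Y)}$, the set $W$ is a closed convex cone. Let $Y\in\fp$, $X\in W$ and $\varphi_n(\theta):=\min\set{1,n\theta}$. The realizable paths $e^{\varphi_n(\theta)Y}e^{\theta X}e^{-\varphi_n(\theta)Y}$ converge uniformly to $e^Ye^{\theta X}e^{-Y}$. Hence
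\begin{equation}\label{adinv}
e^YWe^{-Y}\subseteq W\qquad\text{for all }Y\in\fp.
\end{equation}
In particular, $\fp$ is a Lie algebra.

(II) Take singular value decompositions $\Phi(t_n)=K_nD_nO_n$ with $t_n\to\infty$, increasing diagonal entries in $D_n$, and convergent orthogonal matrices $O_n$. A constant change of variables makes their limit $I$. For upper triangular $X$, the entries of $D_nXD_n^{-1}$ are no larger in modulus than those of $X$. Put $X_n:=O_n^TXO_n$. If $X$ is small, then $\theta\Phi(t)X_n\Phi(t)^{-1}$ on $[t_n,t_n+1]$ is a family of controls for every $n$, and it realizes $e^{\theta X_n}$. By Lemma~\ref{lemreal}(c), $\fp$ contains all upper triangular matrices.

Next factor $\Phi(t)=Q(t)R(t)$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. This is Perron's triangularization. Since $Q(0)=I$, the change $x=Q(t)z$ does not alter $W$. The new coefficient $\dot RR^{-1}$ is the upper triangular summand in the splitting $Q^TAQ=Q^T\dot Q+\dot RR^{-1}$, whose other summand is skew-symmetric. It is thus bounded by a multiple of $M$, and (a) holds.

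(III) Let $X\in W$ and $m>i$. Conjugate $X$ by the diagonal matrix with entry $\tau$ at $m$, $\tau^{-1}$ at $i$ and $1$ elsewhere. Dividing by $\tau^2$ and letting $\tau\to\infty$ gives $X_{mi}e_{mi}\in W$.

Suppose that $e_{mi}$ or $-e_{mi}$ lies in $W$ and $m\geq i+2$. Conjugation by $I+\tau e_{m-1,m}$ and by $I+\tau e_{i,i+1}$, with $\tau\to\pm\infty$, gives $e_{m-1,i},e_{m,i+1}\in\fp$. By induction on $m-i$, none of $i,\dots,m-1$ is a cut.

The Lie algebra $\fp$ contains all block upper triangular matrices. Hence (b) holds up to the signs at the one-sided cuts. We adjust these by a constant diagonal change of variables with entries $\pm1$.

(IV) Let $i$ be a one-sided cut. If $i-1$ were in the block of $i$, then conjugating $-e_{i+1,i}$ by $I+\tau e_{i,i-1}$ would give $e_{i+1,i-1}\in W$. By (III), $i$ would not be a cut. The other side is treated in the same way, using $I+\tau e_{i+2,i+1}$. This proves (c).

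Finally, a path in $\mathcal P$ starting at $I$ is a finite product of such paths that stay near $I$. Each of these is a product of paths $e^{f(\theta)Y}$, with $Y$ from a basis of $\fp$ and $f$ continuous, $f(0)=0$. Splitting $f$ into its positive and negative parts yields (d).
\end{proof}

From now on we use these variables, and $M$ denotes the enlarged bound. We call a matrix $X$ \emph{tame} if $X_{mi}=0$ for $m\geq i+2$ and $X_{i+1,i}\geq0$ at each one-sided cut. A control is tame if all its values are. Tame matrices form a convex cone that is invariant under conjugation by $\Phi(t,s)$. At the one-sided cuts they point in the direction that is \emph{not} realizable, and this is why they do little harm.

\begin{lemma}[tame controls]\label{lemtame}
For every $\kappa>0$ there is a $T$ such that for all tame controls $B$ after $T$ and all $t\geq0$ one has
\[
\Psi_B(t)=p(t)L(t),\qquad p(t)\in\mathcal P,\qquad|L(t)-I|<\kappa,
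\]
where $L(t)$ is block lower triangular with identity blocks on the diagonal, and $p,L$ are continuous with $p(0)=L(0)=I$.
\end{lemma}
\begin{proof}
The factorization is unique and smooth on an open set of matrices. Along $\Psi_B$ it persists as long as $L$ stays bounded. Differentiation shows that $\dot LL^{-1}$ is the strictly lower block part of $p^{-1}Bp$. At a one-sided cut $i$, Lemma~\ref{lemwedge}(c) gives $\dot L_{i+1,i}=B_{i+1,i}\,p_{ii}/p_{i+1,i+1}\geq0$. Therefore
\begin{equation}\label{sign}
L_{i+1,i}(t)\geq0\qquad\text{at each one-sided cut }i.
\end{equation}

Suppose that the lemma fails. Then for each small $\kappa$ and each $T$ there are a tame control $B$ after $T$ and a first time $t_\ast$ with $|L(t_\ast)-I|=\kappa$. The family $B\one_{[0,\theta t_\ast]}$ realizes the path $(\Phi^{-1}pL)(\theta t_\ast)$. By Lemma~\ref{lemwedge}(d), a later family cancels the factor $\Phi^{-1}p$. So $\theta\mapsto L(\theta t_\ast)$ is realized after $T$.

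Let $L_\kappa$ be an accumulation point of the endpoints $L(t_\ast)$ as $T\to\infty$. Choose a sequence $\kappa\to0$ along which $(L_\kappa-I)/\kappa$ converges to some $X$. Then $|X|=1$, and $X$ is strictly block lower triangular.

Given $T$, put $n:=\lfloor1/\kappa\rfloor$ and take $n$ of the above families, in successive time intervals after $T$ and with endpoints within $\kappa^2$ of $L_\kappa$. Switch on the $j$th family while $\theta$ runs through $[\frac{j-1}n,\frac jn]$. Each factor stays within $\kappa$ of $I$ and ends at $I+X/n+o(1/n)$. Hence the realized path tends uniformly to $e^{\theta X}$ as $\kappa\to0$, and $X\in W$ by Lemma~\ref{lemreal}(c). Now Lemma~\ref{lemwedge}(b) and \eqref{sign} give $X=0$, a contradiction.
\end{proof}

Put $\eps':=\eps e^{-2M}/6$. For an interval of indices $\mathcal I\subseteq\set{1,\dots,d}$, an \emph{$\mathcal I$-kick} is a product $e^{X_1}\cdots e^{X_n}$ of exponentials of tame matrices supported in $\mathcal I\tm\mathcal I$, with $\sum_j|X_j|\leq\eps'$.

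\begin{lemma}[kicks]\label{lemkick}
\begin{enumerate}
\item[(a)] Let $g$ be a product of at most three kicks and $t\geq0$. There is a tame control on $[t,t+1]$ of norm at most $\eps/2$ which changes the transition matrix over this interval to $\Phi(t+1,t)g$. If the kicks are $\set{1,\dots,k}$-kicks, the control leaves $\spann\set{e_1,\dots,e_k}$ invariant.
\item[(b)] There is a universal $c>0$ such that for all $\mathcal I$ and $\phi,y\in\R^{\mathcal I}$ some $\mathcal I$-kick $g$ satisfies $|\phi^Tgy|\geq c|\phi||y|$. The same holds with $g^{-1}$ in place of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Solve $\dot\Gamma=X(\tau)\Gamma$, $\Gamma(t)=I$, $\Gamma(t+1)=g$ with a piecewise constant tame $X$ of norm at most $3\eps'$. Take $B(\tau):=\Phi(\tau,t)X(\tau)\Phi(t,\tau)$.

(b) Suppose that $\phi^Tgy=0$ for all $\mathcal I$-kicks $g$. One-sided differentiation gives $\phi^TX_1\cdots X_ny=0$ for all tame $X_j$ supported in $\mathcal I\tm\mathcal I$. These matrices generate the full matrix algebra, so $\phi=0$ or $y=0$. The same argument applies to inverses. Compactness of the unit spheres gives $c$. It is universal because there are only finitely many patterns of cuts.
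\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmloop}]
(a) We show the claim for compact $\cK\subset\mathcal Y\setminus\cV$ by induction on the dimension of a subspace $\mathcal Y\supseteq\cV$. The case $\mathcal Y=\cV$ is void. Otherwise there are loops after $n$, with fundamental matrices $\Psi_n$ at $\theta=1$, and times $t_n>n$ such that $\Psi_n(t_n)|_{\mathcal Y}$ has norm tending to $\infty$. Along a subsequence the normalized maps converge to a nonzero linear map. Its kernel $\mathcal Y'$ satisfies $\cV\subseteq\mathcal Y'\subsetneq\mathcal Y$, since loops after $T_0$ are uniformly bounded on $\cV$.

By induction, some loop after $T$ works for $\cK\cap\mathcal Y'$, and hence on an open neighborhood of this set. On the compact remainder of $\cK$ we have $|\Psi_n(t_n)\xi|\to\infty$ uniformly. Append the $n$th loop for a large $n$. The two loops do not influence each other, because the first has $g=I$.

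(b) (I) \underline{Claim}: \emph{$X\cV\subseteq\cV$ for all $X\in W$.}\\
For small $\tau>0$, realize $e^{-\theta\tau X}$ on $[T_0,T_0+1]$. Continue with an arbitrary loop $(B_\theta)$ after $T_0+1$. Then realize $e^{\theta\tau X}$, as late as we please. Altogether this is a loop after $T_0$. Between its first and last part, its fundamental matrix at $\theta=1$ is $\Psi_{B_1}(t)e^{-\tau X}$. Thus $e^{-\tau X}\cV\subseteq\cV_{T_0+1}=\cV$, and the claim follows.

Consequently $\cV=\spann\set{e_1,\dots,e_k}$ for some $k$. If $0<k<d$, then $k$ is a cut and is not one-sided. For $k=0$, assertion (b) holds with the rate $-M-2$ and $\delta=1$, so let $k>0$. Fix $\kappa\leq1$ so small that $|L-I|<\kappa$ implies $|L^{-1}-I|\leq\eta(T_0)$. Take $T_1\geq T_0+1$ from Lemma~\ref{lemtame}. We write $\Phi_1$ and $\Phi_2$ for the diagonal parts of $\Phi$ on $\R^k$ and $\R^{d-k}$.

(II) Let $k<d$. By Lemma~\ref{lemtame}, the lower right $(d-k)\tm(d-k)$ minor of $\Psi_B(t)$ is nonzero for every tame control $B$ after $T_1$. Equivalently, $\Psi_B(t)\cV^\perp=\set{(Z_B(t)y,y):y\in\R^{d-k}}$ for a matrix $Z_B(t)$.

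\underline{Claim}: \emph{$|Z_B(t)|\leq C_1:=1/(c^2\eps')$ for all $t\geq T_1$ and all tame controls $B$ after $T_1$.}\\
Suppose that $Z:=Z_B(t)$ violates the bound. Apply Lemma~\ref{lemkick}(b) twice. First choose a $\set{k+1,\dots,d}$-kick $g_2$ with $|Zg_2^{-1}e_{k+1}|\geq c|Z|$. Then choose a $\set{1,\dots,k}$-kick $g_1$ such that
\[
\zeta:=e_k^Tg_1Zg_2^{-1}e_{k+1}\qquad\text{satisfies}\qquad|\zeta|\geq c^2|Z|>1/\eps'.
\]
Since $k$ is not one-sided, $g_3:=I-\zeta^{-1}e_{k+1,k}$ is a kick. The product $g_1g_2$ maps the graph of $Z$ to the graph of $Z':=g_1Zg_2^{-1}$. Moreover, $g_3$ maps the vector $(Z'e_{k+1},e_{k+1})$ of this graph into $\cV$. Stop $B$ at time $t$ and apply $g_3g_1g_2$ on $[t,t+1]$ by Lemma~\ref{lemkick}(a). This gives a tame control after $T_1$ whose minor vanishes at $t+1$, which is impossible.

(III) Still let $k<d$, and put $f(t,s):=|\Phi_1(t,s)||\Phi_2(s,t)|$.

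\underline{Claim}: \emph{$f(t,s)\leq Ke^{-\alpha(t-s)}$ for $T_1\leq s\leq t$, with universal $K,\alpha>0$.}\\
For controls having only an upper right $k\tm(d-k)$ part $B_{12}$ one has
\[
Z_B(t)-Z_0(t)=\int_{T_1}^t\Phi_1(t,s)B_{12}(s)\Phi_2(s,t)\d s.
\]
Choose $B_{12}(s)$ of rank one so as to maximize the entry $(i,j)$. Then (II) gives
\[
\eps\int_{T_1}^t|\Phi_1(t,s)^Te_i||\Phi_2(s,t)e_j|\d s\leq2C_1.
\]
Summation yields $\int_{T_1}^tf(t,s)\d s\leq C_2:=2d^2C_1/\eps$. For $s\leq r\leq t$ we have $f(t,s)\leq f(t,r)f(r,s)$ and $f(r,s)\leq e^{2M(r-s)}$. Integration over $r\in[s,s+1]$ shows $f\leq K_0:=e^{2M}\max\set{1,C_2}$. Integration over $r\in[s,t]$ then shows $(t-s)f(t,s)\leq K_0C_2$. Submultiplicativity gives the claim.

(IV) For $k=d$ put $K=\alpha=1$. Choose a universal $\tau\geq1$ with $ce^{\eps\tau/4}\geq1$ and $Ke^{-\alpha\tau/2}\leq1$. Put $t_j:=T_1+j\tau$ and $m_j:=|\Phi_1(t_{j+1},t_j)|$.

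\underline{Claim}: \emph{$\sup_n\prod_{j<n}m_je^{\eps\tau/4}<\infty$.}\\
We follow the solution starting at $e_1$ and use Millionshchikov's device. Let $y\in\cV$ be its value at $t_j$. Choose a $\set{1,\dots,k}$-kick $g$ with $|\Phi_1(t_{j+1},t_j)gy|\geq cm_j|y|$ and apply it on $[t_j,t_j+1]$. In addition, add $\frac\eps2I$ on $[T_1,t_n]$. This yields a tame control $B$ that leaves $\cV$ invariant and satisfies
\[
|\Psi_B(t_n)e_1|\geq|\Phi(T_1)e_1|\prod_{j<n}m_je^{\eps\tau/4}.
\]
In the factorization $\Psi_B=pL$ of Lemma~\ref{lemtame}, $p$ and hence $L$ leave $\cV$ invariant. We now form a loop after $T_0$ in three steps:
\begin{itemize}
\item realize $L(\theta t_n)^{-1}$ on $[T_0,T_0+1]$,
\item apply the family $B\one_{[0,\theta t_n]}$,
\item realize the inverse of $(\Phi^{-1}p)(\theta t_n)$ after $t_n$.
\end{itemize}
At $\theta=1$ and time $t_n$, this loop maps $L(t_n)e_1\in\cV$ to $\Psi_B(t_n)e_1$. Since $|L(t_n)e_1|\leq2$ and loops after $T_0$ are uniformly bounded on $\cV$, the claim follows.

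(V) Put $\beta:=\min\set{\eps,\alpha}/4$. Define $\gamma:=\tau^{-1}\ln m_j+\beta$ on $[t_j,t_{j+1})$ and $\gamma:=0$ on $[0,T_1)$. Then $|\gamma|\leq M+\beta$, and $w_\gamma$ is bounded by (IV). With $\omega_j:=w_\gamma(t_{j+1})/w_\gamma(t_j)=m_je^{\beta\tau}$, step (III) gives
\[
|\Phi_1(t_{j+1},t_j)|/\omega_j=e^{-\beta\tau},\qquad|\Phi_2(t_j,t_{j+1})|\,\omega_j\leq Ke^{(\beta-\alpha)\tau}\leq e^{-\beta\tau}.
\]
The invariant projections onto $\cV$ along the graph of $Z_0(t)$ are bounded by $1+C_1$. (For $k=d$ they equal $I$, and the second estimate is void.) Thus \eqref{shift} has an exponential dichotomy on $[T_1,\infty)$, with stable subspace $\cV$ and universal constants. Roughness provides the universal $\delta$, and the dichotomies extend to $\R_+$.
\end{proof}

\section{Bifurcation in Carath\'eodory equations}\label{sec5}
Assume $(H)$ and let $M:=\|A\|$. We write $\cV^+_\eps(\lambda)$ for the space $\cV$ of \eqref{var}, and $\cV^-_\eps(\lambda)$ for its counterpart under time reversal. Fix $\lambda_0$. By Thm.~\ref{thmloop}(b), $\dim\cV_\eps^+(\lambda)\leq s(\lambda_0)$ whenever $\|A(\cdot,\lambda)-A(\cdot,\lambda_0)\|\leq\delta$. With Lemma~\ref{lemws}(a) this gives
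\begin{equation}\label{local}
\cV_\eps^+(\lambda)\subseteq S_\lambda^{s(\lambda_0)},\qquad\cV_\eps^-(\lambda)\subseteq U_\lambda^{u(\lambda_0)}\qquad\text{for all $\lambda$ near }\lambda_0.
\end{equation}

Our nonlinearities arise from changes of variables. If $h_t$ are diffeomorphisms of $\R^d$, Lipschitz in $t$, we define $F$ by
\begin{equation}\label{conj}
F(t,h_t(y),\lambda):=\partial_th_t(y)+Dh_t(y)A(t,\lambda)y-A(t,\lambda)h_t(y).
\end{equation}
The solutions of \eqref{cde} are then the functions $h_t(\Phi_\lambda(t)\xi)$.

\begin{proposition}[ejection]\label{propeject}
Let $\eps,T>0$, and let $\cK\subset\Lambda\tm\R^d$ be compact with $\xi\notin\cV_\eps^+(\lambda)$ for all $(\lambda,\xi)\in\cK$. Then there are $T'>T$ and a nonlinearity $F$, defined for all $x\in\R^d$, with $\|D_2F\|\leq4\eps$ and $F=0$ for $t\notin[T,T']$, such that the solution of \eqref{cde} with $x(T)=\Phi_\lambda(T)\xi$ satisfies
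\begin{enumerate}
\item[(a)] $x(T')=\Phi_\lambda(T')\xi$ for all $(\lambda,\xi)\in\Lambda\tm\R^d$,
\item[(b)] $\max_{t\in[T,T']}|x(t)|>1$ for $(\lambda,\xi)\in\cK$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a Lipschitz function $H$ with invertible matrix values put
\[
\Delta_\lambda H:=\bigl(\dot H-A(\cdot,\lambda)H+HA(\cdot,\lambda)\bigr)H^{-1}.
\]

(I) Fix $\mu\in\Lambda$ and a starting time. Thm.~\ref{thmloop}(a) with $R=1$ gives a loop for the fiber of $\cK$ over $\mu$. The functions $H_\theta:=\Psi_{B_\theta}\Phi_\mu^{-1}$ equal $I$ outside its time interval. They satisfy $H_0=I$ and $\Delta_\mu H_\theta=B_\theta$, and they are continuous in $\theta$ in the supremum norm.

Replace $H_\theta$ by $\tilde H_\theta:=\sum_i\beta_i(\theta)H_{\theta_i}$, where $(\beta_i)$ is a fine smooth partition of unity, chosen so that $H_0$ and $H_1$ are unchanged. Then $\Delta_\mu\tilde H_\theta=\sum_i\beta_i(\theta)B_{\theta_i}H_{\theta_i}\tilde H_\theta^{-1}$ has norm at most $2\eps$. Since $\cK$ is compact, all $\lambda$ in a neighborhood of $\mu$ satisfy
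\begin{equation}\label{suit}
\|\Delta_\lambda\tilde H_\theta\|\leq3\eps\ \text{ for all }\theta,\qquad\max_t|\tilde H_1(t)\Phi_\lambda(t)\xi|>1\ \text{ for }(\lambda,\xi)\in\cK.
\end{equation}
Here the maximum is taken over the time interval of the loop.

(II) We use (I) in two rounds. With starting time $T$, compactness gives a partition $a=\mu_0<\dots<\mu_n=b$ and functions $H^i_\theta$ satisfying \eqref{suit} on $[\mu_{i-1},\mu_i]$. All their time intervals end before some $T''$. With starting time $T''$ we get functions $\hat H^i_\theta$ satisfying \eqref{suit} for $|\lambda-\mu_i|\leq2\eta$. Here $\eta>0$ is so small that these parameter intervals are disjoint. Their time intervals end before some $T'$.

Only now we choose continuous cutoff functions with values in $[0,1]$. The function $\chi_i$ is supported in $(\mu_{i-1},\mu_i)$ and equals $1$ on $[\mu_{i-1}+\eta,\mu_i-\eta]$. The function $\hat\chi_i$ is supported in $|\lambda-\mu_i|<2\eta$ and equals $1$ for $|\lambda-\mu_i|\leq\eta$. Define
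\[
H(t,\theta,\lambda):=\begin{cases}
H^i_{\theta\chi_i(\lambda)}(t),&t\in[T,T''],\ \chi_i(\lambda)>0,\\
\hat H^i_{\theta\hat\chi_i(\lambda)}(t),&t\in[T'',T'],\ \hat\chi_i(\lambda)>0,\\
I,&\text{otherwise.}
\end{cases}
\]
At every $\lambda$ some cutoff equals $1$. So $H$ satisfies \eqref{suit} on all of $\Lambda$, with the maximum over $[T,T']$.

(III) Let $r>0$ be a lower bound of $|\Phi_\lambda(t)\xi|$ for $(\lambda,\xi)\in\cK$ and $t\in[T,T']$. Take a smooth $\vartheta:\R\to[0,1]$ which vanishes near $-\infty$ and equals $1$ on $[\ln r,\infty)$. We may make $\omega:=\|\vartheta'\|+\|\vartheta''\|$ as small as we wish. Put
\[
h_t(y):=H(t,\vartheta(\ln|y|),\lambda)y.
\]
This map is the identity near $0$ and linear for $|y|\geq r$, and $Dh_t=H+O(\omega)$. For small $\omega$ it is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. Formula \eqref{conj} becomes
\[
F(t,h_t(y),\lambda)=(\Delta_\lambda H)h_t(y)+\vartheta'(\ln|y|)\frac{y^TA(t,\lambda)y}{|y|^2}\,\partial_\theta H\,y.
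\]
Hence $D_2F=\Delta_\lambda H+O(\omega)$ uniformly, and $\|D_2F\|\leq4\eps$ for small $\omega$. The function $F$ vanishes near $x=0$ and is linear for large $x$. By the formula, $D_2F$ is uniformly continuous in $(x,\lambda)$, uniformly in $t$. Finally, (a) holds because $h_T=h_{T'}=\mathrm{id}$, and (b) follows from \eqref{suit}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmmain}, (a)$\Rightarrow$(c)]
Assume that (c) fails. We construct a nonlinearity for which no \eqref{cde} has an entire solution with $0<\|x\|<\frac12$.

(I) Let $\cQ:=\R^{d\tm d}\tm\R^d$. Lemma~\ref{lemsep} provides a continuous $q:\Lambda\tm[0,1]\to\cQ$ with $q(\cdot,0)=0$. Combine that lemma with \eqref{local} and use compactness. For each $n\geq1$ we obtain a number $\zeta_n>0$ and a finite cover of $\Lambda$ by compact sets. Each member of the cover carries a pair $(k,l)$ such that on this member $S^k_\lambda,U^l_\lambda$ exist,
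\begin{equation}\label{incl}
\cV^+_{1/n}(\lambda)\subseteq S^k_\lambda,\qquad\cV^-_{1/n}(\lambda)\subseteq U^l_\lambda,
\end{equation}
and $(X,\nu)=q(\lambda,\zeta)$ satisfies, for $0<\zeta\leq\zeta_n$,
\begin{equation}\label{sep}
\xi+X\xi+|\xi|\nu\notin S^k_\lambda\qquad\text{for all }\xi\in U^l_\lambda\setminus\set0.
\end{equation}
We may assume that $\zeta_n$ decreases strictly to $0$.

Call a continuous map $\Lambda\to\cQ$ \emph{$n$-separating} if it satisfies \eqref{sep} on all members of the $n$th cover. This is an open condition in the supremum norm. Subdivide each interval $[\zeta_{n+1},\zeta_n]$ finely and evaluate $q$ at the division points. We obtain continuous maps $q_m:\Lambda\to\cQ$, $m\geq0$, with $\|q_m\|\to0$, and integers $n_m\to\infty$, such that all convex combinations of $q_m$ and $q_{m+1}$ are $n_m$-separating. By dropping finitely many terms and renumbering, we can make $\sup_m\|q_m\|$ as small as we wish.

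(II) Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Define $(X,\nu)(\rho,\lambda):=q_0(\lambda)$ for $\rho\geq0$, and
\[
(X,\nu)(\rho,\lambda):=q_{m+1}(\lambda)+\chi(\rho+m+1)\bigl(q_m(\lambda)-q_{m+1}(\lambda)\bigr)\quad\text{for }\rho\in[-m-1,-m].
\]
Put $Q_\lambda(y):=X(\ln|y|,\lambda)y+|y|\nu(\ln|y|,\lambda)$ and $Q_\lambda(0):=0$. Then $|DQ_\lambda(y)|+|y||D^2Q_\lambda(y)|$ tends to $0$ as $y\to0$, uniformly in $\lambda$. We may assume that it is at most $\frac12$ everywhere.

For $t\in[-1,0]$, the maps $h_t(y):=y+(t+1)Q_\lambda(y)$ are diffeomorphisms. Formula \eqref{conj} gives
\[
F_\ast(t,h_t(y),\lambda)=Q_\lambda(y)+(t+1)\bigl(DQ_\lambda(y)A(t,\lambda)y-A(t,\lambda)Q_\lambda(y)\bigr).
\]
Thus $D_2F_\ast(t,x,\lambda)\to0$ uniformly as $x\to0$. Extended by $0$ to other times, $F_\ast$ is a nonlinearity on every ball. The solution with $x(-1)=\Phi_\lambda(-1)\xi$ has $x(0)=\xi+Q_\lambda(\xi)$.

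(III) Fix $m$ and a member of the $n_m$th cover. For $\lambda$ in this member and $e^{-m-1}\leq|\xi|\leq e^{-m}$, the continuous functions
\[
d_-:=\dist(\xi,U^l_\lambda),\qquad d_+:=\dist(\xi+Q_\lambda(\xi),S^k_\lambda)
\]
have no common zero, by \eqref{sep}. Let $\cK_m^-$ be the set of pairs $(\lambda,\xi)$ with $d_-\geq d_+$, and $\cK_m^+$ the set of pairs $(\lambda,\xi+Q_\lambda(\xi))$ with $d_+\geq d_-$. In both cases we take the union over the finitely many members. These sets are compact. By \eqref{incl}, $\cK_m^\pm$ avoids the spaces $\cV^\pm_{1/n_m}(\lambda)$.

Apply Prop.~\ref{propeject} with $\eps=1/n_m$ to $\cK_0^+,\cK_1^+,\dots$ on successive disjoint intervals in $(0,\infty)$ that tend to $\infty$. Apply its time-reversed version to $\cK_0^-,\cK_1^-,\dots$ in $(-\infty,-1)$. Let $F$ be the sum of $F_\ast$ and all these nonlinearities. Their time supports are disjoint, and the derivatives of the $m$th terms are bounded by $4/n_m\to0$. Hence $F$ is a nonlinearity.

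(IV) Let $x\neq0$ be an entire solution of \eqref{cde}, and write $x(-1)=\Phi_\lambda(-1)\xi$. If $|\xi|>1$, then $|x(0)|\geq\frac12$. Otherwise $e^{-m-1}\leq|\xi|\leq e^{-m}$ for some $m$, so $(\lambda,\xi)\in\cK_m^-$ or $(\lambda,x(0))\in\cK_m^+$. By Prop.~\ref{propeject}(a), the solution reaches the corresponding time interval as if the preceding ones were absent. Part (b) then gives $\|x\|>1$.
\end{proof}

\begin{corollary}[local criterion]\label{corlocal}
Under $(H)$, a parameter $\lambda^\ast$ is a bifurcation value for every nonlinearity if and only if condition (c) of Thm.~\ref{thmmain} holds on every compact interval that is a neighborhood of $\lambda^\ast$ in $\Lambda$.
\end{corollary}
\begin{proof}
The set of bifurcation values is closed, which gives sufficiency. If (c) fails on such an interval, take the nonlinearity constructed above and extend it constantly in $\lambda$.
\end{proof}

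\begin{corollary}[converse under dichotomies]\label{cordich}
Let $(H)$ hold, and let \eqref{var} have exponential dichotomies on $\R_\pm$ for all $\lambda\in\Lambda$, with Morse indices $m^+=d-s$ and $m^-=u$.
\begin{enumerate}
\item[(a)] If $m^+=m^-$, then $\lambda^\ast$ is a bifurcation value for every nonlinearity if and only if $E$ takes both signs in every neighborhood of $\lambda^\ast$.
\item[(b)] If $m^+<m^-$, then bifurcation is forced on $\Lambda$ if and only if $S_\lambda+U_\lambda=\R^d$ for some $\lambda$.
\item[(c)] If $m^+>m^-$, then bifurcation is not forced.
\end{enumerate}
If bifurcation is not forced on $\Lambda$, it is prevented by a nonlinearity supported in $-1\leq t\leq0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemws}(c) and roughness, $S_\lambda$ and $U_\lambda$ are the usual stable and unstable subspaces, and $\ind\equiv m^--m^+$. So (a)--(c) follow from Thm.~\ref{thmmain} and Cor.~\ref{corlocal}. For $F=F_\ast$, a bounded solution has $\xi\in U_\lambda$ and $\xi+Q_\lambda(\xi)\in S_\lambda$. By \eqref{sep}, this forces $\xi=0$ or $|\xi|>1$.
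\end{proof}

The first two examples modify the piecewise constant equation of \cite[Ex.~4.3]{PS}. Let $\Lambda=[-1,1]$ and
\[
A_0(t,\lambda):=\begin{pmatrix}-\sgn t&0\\\lambda&\sgn t\end{pmatrix},\qquad\Theta:=\bigcup_{n\geq1}[n^3,n^3+n].
\]
For $A_0$, the stable subspace is spanned by $(1,-\lambda/2)$ and the unstable one by $(1,\lambda/2)$. The set $\Theta$ has density zero.

\begin{example}[no Fredholm property]\label{ex1}
Let $A:=A_0+\one_\Theta I$. The solution through $(1,-\lambda/2)$ tends to $0$, but it is constant on arbitrarily long intervals. So there is no exponential dichotomy on $\R_+$ for any $\lambda$, and no $T(\lambda)$ is Fredholm \cite[Thm.~2.6]{PS}. However, $\gamma=\one_\Theta-\frac12$ is a rate for the line through $(1,-\lambda/2)$, and all other solutions are unbounded on $\R_+$. Hence $\ind\equiv0$ and $E(\lambda)=\lambda$. For every nonlinearity, $0$ is a bifurcation value.
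\end{example}

\begin{example}[decay is not enough]\label{ex2}
Let $A:=(1-\one_\Theta)A_0$. The Lyapunov exponents $\pm1$ and the lines of decaying solutions are the same as in Ex.~\ref{ex1}, so these lines cross at $\lambda=0$. But $\Phi_\lambda(t,s)=I$ on arbitrarily long intervals in $\R_+$. This rules out a dichotomy of rank one for \eqref{shift}, whatever $\gamma$ is. As there are unbounded solutions, $S_\lambda=\set0$ and $\ind\equiv-1$. Thus some nonlinearity has no bifurcation value at all.
\end{example}

\begin{example}[no sign change]
Let $\Lambda=[-1,1]$ and $d=3$. Put $A(t,\lambda):=\diag(1,1,-1)$ for $t<0$, and
\[
A(t,\lambda):=\begin{pmatrix}-1&0&0\\0&-\lambda&0\\\min\set{\lambda,0}&0&1\end{pmatrix}\qquad\text{for }t\geq0.
\]
Then $U_\lambda=\spann\set{e_1,e_2}$. For $\lambda\leq0$ the space $S_\lambda$ is spanned by $(1,0,-\lambda/2)$, while $S_\lambda=U_\lambda$ for $\lambda>0$. The Evans function of $S^1_\lambda$ and $U_\lambda$ is $-\frac12\min\set{\lambda,0}\geq0$. Nevertheless (c$_2$) holds on every neighborhood of $0$, so $0$ is a bifurcation value for every nonlinearity. Bifurcation is forced neither on $[-1,0]$ nor on $[0,1]$.
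\end{example}

\section{Outlook and comparison}\label{sec6}
\subsection*{Parity}
By Prop.~\ref{propparity}, condition (c$_1$) means that the differential operator has parity $-1$ on a subinterval of $J$, in suitably weighted spaces. Thm.~\ref{thmmain} shows that, apart from (c$_2$), the linearization holds no further reason for bifurcation. Equation \eqref{weighted} satisfies the hypotheses of \cite{PS}. So if $E$ changes sign at an isolated zero, \cite[Thm.~4.2]{PS} applies to it and yields a continuum of homoclinic solutions, also in situations like Ex.~\ref{ex1}.

\subsection*{Limitations}
The theorem concerns one real parameter, finite dimensions and the $C^1$-class of \cite{PS}. We do not control the modulus of continuity of $D_2F$ at $x=0$ in our construction. Hence we make no claim that (c) remains necessary when only smoother nonlinearities are admitted. For several parameters, Thm.~\ref{thmloop} is unchanged. Lemma~\ref{lemsep}, however, uses that open subsets of an interval have contractible components, and further obstructions are to be expected, as in \cite{Ize,SSW}.

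\appendix
\section{Separating the weighted subspaces}\label{appA}
\begin{lemma}[separation]\label{lemsep}
Let $(H)$ hold and let condition (c) of Thm.~\ref{thmmain} fail. Then there is a continuous map $q=(X,\nu):\Lambda\tm[0,1]\to\cQ=\R^{d\tm d}\tm\R^d$ with $q(\cdot,0)=0$ and the following property. For each $\lambda_0\in\Lambda$, relation \eqref{sep} holds with $(k,l)=(s(\lambda_0),u(\lambda_0))$ for all $(\lambda,\zeta)$ near $(\lambda_0,0)$ with $\zeta>0$.
\end{lemma}
\begin{proof}
Since (c) fails, each component of $O$ has one of two types. On a component of \emph{type~1}, $\ind\equiv0$ and we can choose the bases so that $E\geq0$. On a component of \emph{type~2}, $\ind$ is positive somewhere and $S_\lambda+U_\lambda\neq\R^d$ everywhere.

(I) Let $\varrho>0$, $\lambda_0\in\Lambda$ and $(k,l)=(s(\lambda_0),u(\lambda_0))$. For $\lambda$ near $\lambda_0$ we call $(X,\nu)$ \emph{$\varrho$-good} if the affine set
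\[
\cA:=\set{\xi\in U^l_\lambda:\ \xi+X\xi+\nu\in S^k_\lambda}
\]
lies in the open ball of radius $\varrho$, and in addition
\begin{itemize}
\item $\det(\xi_1^+,\dots,\xi_k^+,(I+X)\xi_1^-,\dots,(I+X)\xi_l^-)>0$ if $\lambda_0$ is of type~1,
\item $\cA=\emptyset$ if $\lambda_0$ is of type~2.
\end{itemize}
A \emph{$\varrho$-separation} on an open set $J\subseteq\Lambda$ is a continuous $q:J\tm[0,1]\to\cQ$ with $q(\cdot,0)=0$ such that, for each $\lambda_0\in J$, the value $q(\lambda,\zeta)$ is $\varrho$-good for $\lambda_0$ whenever $(\lambda,\zeta)$ is near $(\lambda_0,0)$ and $\zeta>0$. By homogeneity, a $1$-separation on $\Lambda$ proves the lemma.

Let $J_0$ be the set of type~2 parameters with $\dim(S_\lambda+U_\lambda)=d-1$. Since this dimension is lower semicontinuous, $J_0$ is open and the hyperplanes $S_\lambda+U_\lambda$ are continuous on it. With a continuous unit normal $\nu_0$, the map $q:=(0,\zeta\nu_0(\lambda))$ is a $\varrho$-separation on $J_0$ for every $\varrho$.

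The triple $h(\lambda):=(-\ind(\lambda),s(\lambda),\dim(S_\lambda\cap U_\lambda))$ is upper semicontinuous in the lexicographic order. It takes finitely many values $h_1<h_2<\cdots$. The sets $J_i:=J_0\cup\set{h\leq h_i}$ are open and exhaust $\Lambda$. It suffices to turn a $\varrho/2$-separation $q$ on $J_{i-1}$ into a $\varrho$-separation on $J_i$.

(II) \emph{Normal form.} The set $Z:=J_i\setminus J_{i-1}$ is closed in $J_i$, and we may assume it is nonempty. On $Z$ the numbers $k:=s$, $l:=u$ and $j:=\dim(S_\lambda\cap U_\lambda)$ are constant. Put $e:=d-k-l$. At type~2 points of $Z$ we have $e\leq0$ and $j+e=d-\dim(S_\lambda+U_\lambda)\geq2$.

Choose an open neighborhood $\cN'\subseteq J_i$ of $Z$ such that $S^k_\lambda,U^l_\lambda$ exist on it and the $j$ smallest singular values of the orthogonal projection $\Pi:U^l_\lambda\to(S^k_\lambda)^\perp$ are separated from the others. We require that each component of $\cN'$ meets $Z$, and that $\cN'\subseteq O$ if $e\leq0$.

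On $\cN'$ take a continuous orthonormal basis $(\xi',\xi'')$ of $U^l_\lambda$, in which the $j$ columns of $\xi''$ span the singular subspace of these $j$ values. Take a continuous orthonormal basis $(\eta',\eta'')$ of $(S^k_\lambda)^\perp$, in which $\eta'$ spans the image of $\Pi\xi'$. Then $\eta''$ has $j+e$ columns. For $(X,\nu)\in\cQ$ write
\[
(\eta',\eta'')^T(I+X)(\xi',\xi'')=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},\qquad(\eta',\eta'')^T\nu=\binom{\nu_1}{\nu_2}.
\]
For $X=0$, the block $M_{11}$ is invertible, $M_{12}$ and $M_{21}$ vanish, and $M_{22}$ vanishes on $Z$. Whenever $M_{11}$ is invertible, put
\[
\cR:=(N,n):=\bigl(M_{22}-M_{21}M_{11}^{-1}M_{12},\ \nu_2-M_{21}M_{11}^{-1}\nu_1\bigr).
\]
For the pair $(k,l)$ we then have
\begin{equation}\label{schur}
\cA=\set{\xi''z-\xi'M_{11}^{-1}(M_{12}z+\nu_1):\ z\in\R^j,\ Nz+n=0}.
\end{equation}
On a type~1 component, the determinant in (I) is a continuous nonzero multiple of $\det M_{11}\det N$. If $j\geq1$, we orient $\eta''$ so that it has the sign of $\det N$ for small $X$.

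(III) Let $j\geq1$. For each component of $\cN'$, let $\cC$ be the set of pairs $(N,n)$ for which all solutions of $Nz+n=0$ satisfy $|z|<\varrho/2$. In type~1 we also require $\det N>0$, and in type~2 that there is no solution. The set $\cC$ is invariant under positive scaling and does not contain $0$.

It is also path-connected. In type~1, shrink $n$ to $0$ and use that the matrices with positive determinant form a connected set. In type~2, shrink $N$ to $0$ and use that $\R^{j+e}\setminus\set0$ is connected. If $e\geq1$ and $n\in\im N$, first move $n$ orthogonally off $\im N$; then argue as in type~2.

(IV) Choose an open neighborhood $\cN$ of $Z$ whose closure in $J_i$ lies in $\cN'$. Replace $q(\lambda,\zeta)$ by $q(\lambda,\kappa(\lambda)\zeta)$, where $\kappa:J_{i-1}\to(0,1]$ is continuous and sufficiently small. We can arrange that
\begin{itemize}
\item $|q(\lambda,\zeta)|\leq\dist(\lambda,Z)$ on $J_{i-1}\tm[0,1]$,
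\item $M_{11}$ is invertible on $(\cN\setminus Z)\tm[0,1]$,
\item if $j\geq1$, then $\cR\in\cC$ on $(\cN\setminus Z)\tm(0,1]$.
\end{itemize}
Indeed, each requirement holds for small $\zeta$ locally in $J_{i-1}$, and a partition of unity gives $\kappa$. For the last one we use \eqref{schur} and the fact that near $\lambda_1\in\cN'\setminus Z$ the spaces $S^k_\lambda,U^l_\lambda$ lie in $S^{s(\lambda_1)}_\lambda,U^{u(\lambda_1)}_\lambda$.

Extend $q$ by $0$ on $Z\tm[0,1]$. Then $q$ is continuous on $J_i\tm[0,1]$. Along $q$, the function $\cR$ is continuous on $\cN\tm[0,1]$ and vanishes on $Z\tm[0,1]$. If $j=0$, then $Z$ has no type~2 points and $E>0$ at its type~1 points. By \eqref{schur}, $q$ is then a $\varrho$-separation on $J_i$.

(V) Let $j\geq1$. The components of $(\cN\setminus Z)\tm(0,1]$ are open and contractible. By (III), there is a homotopy $\cH(\lambda,\zeta,\sigma)$, $\sigma\in[0,1]$, in the unit sphere of $\cC$ from $\cR/|\cR|$ to a point $\cR_0$ that depends only on the component of $\cN'$.

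Take a continuous $\chi:\R_+\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $m(\lambda):=\dist(\lambda,\Lambda\setminus\cN)$, or $m:=1$ if $\cN=\Lambda$. On $\cN\tm(0,1]$ put
\[
\sigma:=\chi\Bigl(\frac{\dist(\lambda,Z)}{\zeta\,m(\lambda)}\Bigr),\qquad\cR'=(N',n'):=(|\cR|+\sigma\zeta)\,\cH(\lambda,\zeta,\sigma)\in\cC,
\]
where $\cH$ is read as $\cR_0$ for $\lambda\in Z$. Since $\sigma=1$ near $Z\tm(0,1]$, the map $\cR'$ is continuous. Define
\[
q':=q+\bigl(\eta''(N'-N)\xi''^T,\ \eta''(n'-n)\bigr)\quad\text{on }\cN\tm(0,1],\qquad q':=q\quad\text{elsewhere.}
\]
This alters only $M_{22}$ and $\nu_2$, and it replaces $\cR$ by $\cR'$.

We have $q'=q$ where $\sigma=0$. In particular this holds near each point of $(J_i\setminus\cN)\tm[0,1]$ and of $J_{i-1}\tm\set0$. Near $Z\tm\set0$ we have $|\cR'-\cR|\leq2|\cR|+\zeta\to0$. Hence $q'$ is continuous, and it retains the required property at the points of $J_{i-1}$. As $(\lambda,\zeta)$ tends to a point of $Z\tm\set0$, the terms $M_{11}^{-1}M_{12}$ and $M_{11}^{-1}\nu_1$ tend to $0$. So $\cR'\in\cC$ and \eqref{schur} show that $q'$ is $\varrho$-good there for $\zeta>0$. Thus $q'$ is a $\varrho$-separation on $J_i$.
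\end{proof}

\end{document}
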